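\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hU}{\hat{U}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\zmin}{Z_{\min}}
\newcommand{\xmin}{X^0_{\min}}
\newcommand{\xs}{X^{s,\hU}_{\min+}}
\newcommand{\env}{/\!/}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title[Normal forms for graded unipotent groups]{Normal forms for graded
unipotent groups and a short proof of the $\hU$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

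\begin{document}

\begin{abstract}
Let $U$ be a complex unipotent group, let $\CC^*$ act on $U$ with strictly
positive weights on its Lie algebra, and let $\hU=U\rtimes\CC^*$ act linearly
on a projective variety $X$. B\'erczi, Doran, Hawes and Kirwan proved that,
under a freeness condition at the points of minimal weight and after a suitable
twist of the linearisation, the $\hU$-invariants are finitely generated and
define a projective geometric quotient of an explicit open subset of $X$. We
give a short elementary proof of their theorem. One triangular system of
equations puts a vector into normal form for the action of $U$. The
$\hU$-invariants are integral over those which are polynomials in the
numerators of finitely many such normal forms. This gives finite generation
before any quotient has been constructed, and the geometric statements follow.
The proof also yields an explicit range of admissible twists, which cannot be
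enlarged in general.
\end{abstract}

\maketitle

For a linear action of a complex reductive group on a projective variety,
geometric invariant theory (GIT) \cite{GIT} starts from the fact that the
algebra of invariants is finitely generated. The projective variety defined by
this algebra is a quotient of the semistable locus, which can be found from the
Hilbert--Mumford criteria, and it is a geometric quotient when every semistable
point is stable.

For a non-reductive group finite generation can fail \cite{Nagata}. Stable and
semistable loci and an `enveloping quotient' can still be defined
\cite{Handbook,DK}, but the enveloping quotient need not be projective, and the
semistable locus need not map onto it. B\'erczi, Doran, Hawes and Kirwan
\cite{BDHK} found an important class of actions for which the classical picture
survives. Their result is now known as the $\hU$-theorem, and the purpose of
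this paper is to prove it from a few textbook facts.

Let $U$ be a graded unipotent group over $\CC$. Thus we are given a semidirect
product $\hU=U\rtimes\CC^*$ for which $\lieu=\Lie U$ decomposes as
$\bigoplus_{a\geq1}\lieu_a$, with $\CC^*$ acting on $\lieu_a$ with weight $a$.
Let $\hU$ act linearly on a projective variety $X$ with respect to a very ample
line bundle $L$, so that $X\subseteq\PP(V)$ for the $\hU$-module
$V=H^0(X,L)^*$. We take $X$ to be irreducible (but see
Remark~\ref{rem:reducible}). Let $\omega_0<\omega_1<\cdots$ be the weights of
$\CC^*$ on $V$; as in \cite{BDHK} there are assumed to be at least two. Write
$V_d$ for the weight space of weight $\omega_0+d$, and $v_d$ for the component
in $V_d$ of $v\in V$. Then
\[
V=\bigoplus_{d\geq0}V_d,\qquad \lieu_aV_d\subseteq V_{a+d},\qquad
(uv)_0=v_0\quad\text{for all }u\in U.
\]
Put
\[
\zmin=X\cap\PP(V_0),\qquad \xmin=\{[v]\in X\mid v_0\neq0\}.
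\]
If $[v]\in\xmin$ then $[v_0]=\lim_{t\to0}t[v]$ lies in $\zmin$. The set whose
quotient we want is
\[
\xs=\bigcap_{u\in U}u(\xmin\setminus\zmin)=\xmin\setminus U\zmin .
\]

For integers $\chi$ and $c>0$, let $L^{\otimes c}_\chi$ be the linearisation on
$L^{\otimes c}$ twisted by the character $\chi$ of $\hU/U=\CC^*$, with the
convention that $\omega_j$ becomes $c\omega_j-\chi$. The rational character
$\chi/c$ is \emph{adapted} if $\omega_0<\chi/c<\omega_1$. A statement holds for
\emph{well adapted} characters if, for some $\epsilon>0$, it holds whenever
$\omega_0<\chi/c<\omega_0+\epsilon$. Our hypothesis on the action is that
\begin{equation}\label{star}
\xi v\neq0\quad\text{whenever } 0\neq\xi\in\lieu \text{ and } [v]\in\zmin.
\tag{$*$}
\end{equation}

\begin{rem}\label{rem:hyp}
Condition \eqref{star} says that the points of $\zmin$ have trivial stabilisers
in $U$, which is the hypothesis of \cite{Completions}. It follows from the
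condition called `semistability coincides with stability' in \cite{BDHK}.
Indeed that condition requires $V_0^*\subseteq\xi\cdot(V^*)^{U'}$ for every
subgroup $U'\leq U$ normalised by $\CC^*$ and every
$\xi\in\lieu\setminus\Lie U'$. Take $U'$ to be trivial. If $\xi\neq0$ and
$\xi v=0$ with $v\in V_0$, then all of $\xi\cdot V^*$, and so all of $V_0^*$,
vanishes at $v$. Hence $v=0$. Thus the theorem below contains
\cite[Theorem 0.2]{BDHK}.
\end{rem}

\begin{theorem}[B\'erczi--Doran--Hawes--Kirwan]\label{main}
Suppose that the linear action of $\hU$ on $X$ satisfies \eqref{star}.
\begin{enumerate}
\item[(i)] The subset $\xs$ is open and $\hU$-invariant, and has a projective
geometric quotient $\xs/\hU$.
\item[(ii)] If $\chi/c$ is well adapted, then the algebra
\[
A=\bigoplus_{m\geq0}H^0(X,L^{\otimes cm}_{m\chi})^{\hU}
\]
is finitely generated, the stable and semistable loci for $L^{\otimes c}_\chi$
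both equal $\xs$, and the enveloping quotient is
$X\env\hU=\Proj A\cong\xs/\hU$.
\end{enumerate}
\end{theorem}

No divisibility condition on $c$ is needed. The proof also shows how close to
$\omega_0$ the character has to be.

\begin{prop}\label{effective}
Let $a_1,\dots,a_r$ be the weights of $\CC^*$ on $\lieu$, listed with
multiplicity. Then the conclusions of Theorem~\ref{main}(ii) hold whenever
$\omega_0<\chi/c<\omega_0+\epsilon_0$, where
\[
\frac1{\epsilon_0}=\frac1{\omega_1-\omega_0}+\frac1{a_1}+\dots+\frac1{a_r}.
\]
For every $r\geq1$ there is an action for which they do not all hold at
$\chi/c=\omega_0+\epsilon_0$.
\end{prop}

Several proofs of the $\hU$-theorem are known. The original one \cite{BDHK}
treats $\dim U=1$ by a Hilbert--Mumford computation for
$\mathrm{SL}(2)\times\CC^*$ acting on $\PP^2\times\PP(V)$. It continues by
induction through projective completions of intermediate quotients, and deduces
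finite generation from the theory of enveloping quotients in \cite{Handbook}.
The second proof by the same authors \cite{Completions} (see also the survey
\cite{Hoskins}) glues a $U$-quotient of $\xmin$ from affine pieces, embeds it
in a projective space, and analyses the action of $\CC^*$ on the closure. Qiao
\cite{Qiao} extends this method to schemes. Hamilton, Hoskins and Jackson
\cite{HHJ} construct the $U$-quotient by slices, locally over $\zmin$, and then
apply a relative form of reductive GIT. Modin \cite{Modin} and Cooper and Modin
\cite{CM} obtain the quotients from structure theorems for algebraic stacks.
These later papers also cover situations not considered here, such as
stabilisers of positive dimension.

Each of these proofs passes through an intermediate quotient by $U$ or by a
subgroup of $U$. We follow instead the classical order and prove finite
generation first, so that the projective variety $\Proj A$ is available before
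any geometry is done. The action of $U$ is handled by a single
back-substitution in the vector space $V$ (Lemma~\ref{lem:normal}). There is no
induction on the group, no quotient to be glued, embedded or completed, and no
use of relative GIT, of stacks, or of any theorem about enveloping quotients.

The ingredients have precedents. The closest arguments are those of
\cite{Completions,HHJ}, to which we owe the idea of trivialising the $U$-action
locally over $\zmin$; it is already suggested in \cite[Remark 0.5]{BDHK}.
Triangular criteria for the existence of slices for unipotent actions go back
to Greuel and Pfister \cite{GP}. Producing invariants from a cross-section, and
rewriting an invariant by evaluating it on the normal form, is the method of
moving frames; see \cite{HK} for an algebraic account. The integrality argument
in Proposition~\ref{prop:fg} is adapted from the proof of
\cite[Theorem II.5.19]{Hartshorne}. The contribution of this paper is to
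combine these into a direct proof, and to obtain the bound in
Proposition~\ref{effective}.

\medskip
\noindent\textbf{Example:} Let $V$ be the space of polynomials
$v_0z^n+v_1z^{n-1}+\dots+v_n$, with $U=\CC^+$ translating $z$ and $t\in\CC^*$
multiplying $v_d$ by $t^d$. When $v_0\neq0$ exactly one translate has $v_1=0$,
and this is the normal form. For $n=2$ it is
$v_0z^2+(4v_0v_2-v_1^2)/4v_0$, and the numerators of its coefficients are the
invariants $v_0$ and $4v_0v_2-v_1^2$. The proof below rests on the fact that
one can `complete the square' in this way for any graded unipotent group.

\medskip
The paper is arranged as follows. \S1 recalls the definitions and lists the
standard results that are used. \S2 constructs the normal forms, and \S3 proves
Theorem~\ref{main}. Proposition~\ref{effective} is proved in \S4.

\section{Background from reductive and non-reductive invariant theory}

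Let $A=\bigoplus_mA_m$ be the algebra of invariants in Theorem~\ref{main}. For
$f\in A_m$ with $m>0$, the open set $X_f$ where $f$ does not vanish is affine,
and $\OO(X_f)^{\hU}$ is the degree zero part $A_{(f)}$ of $A[f^{-1}]$. The
natural maps $X_f\to\Spec A_{(f)}$ are the restrictions of a morphism
\[
q:\bigcup_fX_f\longrightarrow\Proj A,\qquad q^{-1}(\Spec A_{(f)})=X_f .
\]

\begin{defn}[{\cite[\S1]{BDHK}}]\label{def:ss}
The \emph{semistable locus} $X^{ss,\hU}$ is the union of those $X_f$ for which
$A_{(f)}$ is finitely generated. The \emph{enveloping quotient}, written here
as $X\env\hU$, is the union of the corresponding open subsets $\Spec A_{(f)}$
of $\Proj A$. The \emph{stable locus} $X^{s,\hU}$ is the union of those $X_f$
in which all $\hU$-orbits are closed, all stabilisers are finite, and
$X_f\to\Spec\OO(X_f)^U$ is a principal $U$-bundle.
\end{defn}

In particular, if $A$ is finitely generated then $X^{ss,\hU}=\bigcup_fX_f$ and
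$X\env\hU=\Proj A$. Recall also that an invariant morphism is a \emph{geometric
quotient} if it is surjective, its fibres are the orbits, and the target
carries the quotient topology and the sheaf of invariant functions. This
property is local on the target.

Besides the Nullstellensatz we need the following four facts.

\begin{prop}\label{facts}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Gordan's lemma \cite[\S1.2]{Fulton}.)} The solutions in
non-negative integers of a finite system of homogeneous linear equations with
integer coefficients form a finitely generated monoid.
\item[(b)] \textup{(Noether \cite[Theorem I.3.9A]{Hartshorne}.)} If a domain
$C$ is a finitely generated $\CC$-algebra, then its integral closure in its
field of fractions is a finite $C$-module.
\item[(c)] \textup{(\cite[Theorem 1.1 and Amplification 1.3]{GIT}.)} Let
$\CC^*$ act without fixed points on a possibly reducible affine variety $S$, so
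that all stabilisers are finite and all orbits are closed. Then
$S\to\Spec\OO(S)^{\CC^*}$ is a geometric quotient.
\item[(d)] \textup{(The Hilbert--Mumford criterion for $\CC^*$
\cite[Theorem 2.1]{GIT}.)} If $\chi/c$ is adapted, then every
$\CC^*$-invariant section of a positive power of $L^{\otimes c}_\chi$ vanishes
outside $\xmin\setminus\zmin$.
\end{enumerate}
\end{prop}

\section{Actions of $\hU$ on vector spaces}

Call a linear map $p:V\to\lieu$ \emph{graded} if $p(V_d)\subseteq\lieu_d$ for
all $d\geq0$, where $\lieu_0=0$. Its kernel is then $\CC^*$-invariant. For such
a map and for $v\in V$ define
\[
M_d(v):\lieu_d\to\lieu_d,\quad\xi\mapsto p(\xi v_0),\qquad\text{and}\qquad
\Delta_p(v)=\prod_{d\geq1}\det M_d(v).
\]
Then $\Delta_p$ is a homogeneous polynomial in $v_0$, so the open set
$\Omega_p=\{v\in V\mid\Delta_p(v)\neq0\}$ is invariant under $\hU$ and under
nonzero scalars. We only consider maps $p$ for which $\Omega_p$ is not empty.

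\begin{lemma}\label{lem:normal}
For each $v\in\Omega_p$ there is exactly one $u_p(v)\in U$ such that
$u_p(v)v\in\ker p$, and $u_p:\Omega_p\to U$ is a morphism.
\end{lemma}

\begin{proof}
As $U$ is unipotent, $\exp:\lieu\to U$ is an isomorphism of varieties. For
$\xi=\sum_a\xi_a$ with $\xi_a\in\lieu_a$, and for $d\geq1$, we have
\begin{equation}\label{eq:exp}
(\exp(\xi)v)_d=\sum_{k\geq0}\ \sum_{i_1+\dots+i_k+i=d}
\frac{\xi_{i_1}\cdots\xi_{i_k}v_i}{k!}
=\xi_dv_0+G_d(\xi_1,\dots,\xi_{d-1},v),
\end{equation}
where $G_d$ is a polynomial map. So $p(\exp(\xi)v)=0$ if and only if
\begin{equation}\label{eq:solve}
\xi_d=-M_d(v)^{-1}\,p\bigl(G_d(\xi_1,\dots,\xi_{d-1},v)\bigr)
\qquad\text{for all }d\geq1.
\end{equation}
These equations determine $\xi_1,\xi_2,\dots$ in turn as regular functions of
$v\in\Omega_p$.
\end{proof}

We call $\nu_p(v)=u_p(v)v$ the \emph{normal form} of $v$. It is the only point
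of $Uv\cap\ker p$, so
\begin{equation}\label{eq:equiv}
\nu_p(uv)=\nu_p(v),\qquad\nu_p(tv)=t\nu_p(v),\qquad
\nu_p(\lambda v)=\lambda\nu_p(v)
\end{equation}
for $u\in U$, for $t\in\CC^*\leq\hU$ and for nonzero scalars $\lambda$.
Similarly $u_p(\lambda v)=u_p(v)$.

Say that a function $f$ has \emph{bidegree} $(n,d)$ if
$f(\lambda\sum_it^iv_i)=\lambda^nt^df(v)$ for all $\lambda,t\neq0$. Fix a basis
$x_1,\dots,x_N$ of $V^*$ with $x_j\in V_{d_j}^*$, so that $x_j$ has bidegree
$(1,d_j)$.

\begin{defn}\label{def:num}
The \emph{numerators} of $\nu_p$ are the polynomials $h_{p,j}$ on $V$ obtained
by writing
\[
x_j\circ\nu_p=h_{p,j}/D_{p,j}
\]
in lowest terms, with $D_{p,j}=1$ when $x_j\circ\nu_p$ is a polynomial. We put
$n_{p,j}=1+\deg D_{p,j}$.
\end{defn}

The denominator $D_{p,j}$ divides a power of $\Delta_p$, so it is a homogeneous
polynomial in $v_0$. Hence \eqref{eq:equiv} shows that \emph{$h_{p,j}$ is
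$U$-invariant of bidegree $(n_{p,j},d_j)$}. If $d_j=0$ then $h_{p,j}=x_j$,
because $\nu_p(v)_0=v_0$.

\section{Actions of $\hU$ on projective varieties}

Now assume \eqref{star}, and let $X_p=\{[v]\in X\mid\Delta_p(v)\neq0\}$. If
$[v]\in\xmin$ then $[v_0]\in\zmin$, so each of the maps $\lieu_d\to V_d$ given
by $\xi\mapsto\xi v_0$ is injective. Choosing left inverses gives a graded map
$p$ with $\Delta_p(v)=1$. We can therefore fix a finite set $P$ of graded maps
such that the open sets $X_p$ for $p\in P$ cover $\xmin$. Let
\begin{equation}\label{eq:eps}
\epsilon=\min\{d_j/n_{p,j}\mid p\in P,\ d_j>0\}.
\end{equation}
We will prove Theorem~\ref{main}(ii) whenever the integer $e=\chi-c\omega_0$
satisfies
\[
0<e/c<\epsilon .
\]
Some $d_j$ equals $\omega_1-\omega_0$, so $\epsilon\leq\omega_1-\omega_0$ and
these characters are adapted.

Regard the elements of $R=\bigoplus_{n\geq0}H^0(X,L^{\otimes n})$ as functions
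on the cone over $X$ in $V\setminus\{0\}$. Then $R$ is graded by bidegree. A
section of bidegree $(cm,d)$ has $\CC^*$-weight $-cm\omega_0-d$ before twisting
by $m\chi$, and weight $em-d$ afterwards. Thus $A_m$ consists of the
$U$-invariants in $R$ of bidegree $(cm,em)$. Define
\[
B=\CC[\,h_{p,j}\mid p\in P,\ 1\leq j\leq N\,]\subseteq R^U,\qquad C=A\cap B,
\]
where the numerators have been restricted to the cone over $X$. The algebra $B$
is bigraded and contains every polynomial in $v_0$. The space $C_m$ is spanned
by the monomials of bidegree $(cm,em)$ in the $h_{p,j}$, so $C$ is finitely
generated by Proposition~\ref{facts}(a). We write $A_+$ and $C_+$ for the
ideals spanned by the elements of positive degree.

\subsection{Finite generation of the invariants}

\begin{lemma}\label{lem:locus}
The union of the sets $X_f$ over all homogeneous $f\in A_+$ is $\xs$. The same
is true with $C_+$ in place of $A_+$.
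\end{lemma}

\begin{proof}
Each $X_f$ is $U$-invariant and lies in $\xmin\setminus\zmin$ by
Proposition~\ref{facts}(d), so it lies in $\xs$. Conversely let $[v]\in\xs$.
Choose $p\in P$ with $[v]\in X_p$, and $\sigma\in V_0^*$ with
$\sigma(v)\neq0$. Since $[v]\notin U\zmin$ we have $\nu_p(v)\notin V_0$. So
some numerator $h$ of $\nu_p$, of bidegree $(n,d)$ with $d>0$, is nonzero at
$v$. By \eqref{eq:eps} we have $cd-en>0$. The product $\sigma^{cd-en}h^e$ has
bidegree $(cd,ed)$, so it is an element of $C_d$ which does not vanish at $v$.
\end{proof}

\begin{lemma}\label{lem:ideals}
Let $I$ and $J$ be the ideals of $B$ generated by $V_0^*$ and by
$\{\Delta_p\mid p\in P\}$ respectively. Then
\begin{enumerate}
\item $C_+\subseteq I\subseteq\sqrt J$;
\item for each homogeneous $f\in R^U$ there is some $k$ with
$I^kf\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonempty product of numerators $h_{p,j}$ which all have $d_j>0$ has
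bidegree $(n,d)$ with $d/n\geq\epsilon>e/c$. So each of the monomials spanning
$C_+$ has a factor in $V_0^*$, and $C_+\subseteq I$.

The $\Delta_p$ have no common zero on the closed subset $\zmin$ of $\PP(V_0)$.
By the Nullstellensatz, each $\sigma\in V_0^*$ satisfies an identity
$\sigma^k=\sum_pb_p\Delta_p$ on the affine cone over $\zmin$, where the $b_p$
are polynomials on $V_0$. Both sides depend only on $v_0$, which lies in this
cone whenever $[v]\in X$. So the identity holds in $B$, and
$I\subseteq\sqrt J$.

(2) Let $0\neq\sigma\in V_0^*$. The function $f/\sigma^{\deg f}$ is regular on
$X_\sigma$, which is closed in the affine space $\PP(V)_\sigma$. So for some
$l$ the $U$-invariant section $F=\sigma^lf$ is the restriction of a polynomial
$Q(x_1,\dots,x_N)$. For $[v]\in X_p$, invariance gives
\[
F(v)=F(\nu_p(v))
=Q\Bigl(\frac{h_{p,1}(v)}{D_{p,1}(v)},\dots,
\frac{h_{p,N}(v)}{D_{p,N}(v)}\Bigr).
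\]
Multiply by a power of $\Delta_p$ which clears the denominators, and then once
more by $\Delta_p$ so that both sides vanish outside $X_p$. This shows that the
ideal $\{b\in B\mid bF\in B\}$ contains a power of each $\Delta_p$. By (1) it
contains a power of $\sigma$. Hence the ideal $\{b\in B\mid bf\in B\}$ contains
a power of every $\sigma\in V_0^*$, and so it contains a power of $I$.
\end{proof}

\begin{prop}\label{prop:fg}
The algebra $A$ is a finite $C$-module, and hence is finitely generated.
Moreover $A_m=C_m$ for all large $m$.
\end{prop}

\begin{proof}
If $C_+=0$ then $A_+=0$ by Lemma~\ref{lem:locus}, so suppose that $C_+\neq0$.
Let $f\in A$ be homogeneous. By Lemma~\ref{lem:ideals} there is some $k$ with
\begin{equation}\label{eq:cond}
C_+^kf\subseteq A\cap B=C.
\end{equation}
As $C$ is finitely generated, the nonzero ideal $K=\bigoplus_{m\geq l}C_m$ lies
in $C_+^k$ when $l$ is large. Multiplication by $f$ does not lower degrees, so
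\eqref{eq:cond} gives $fK\subseteq K$. Since $A$ is a domain and $K$ is a
nonzero finitely generated ideal of $C$, it follows that $f$ lies in the field
of fractions of $C$ and, by the determinant trick, is integral over $C$. Thus
$A$ is a submodule of the integral closure of the Noetherian ring $C$, and is
finite by Proposition~\ref{facts}(b). Finally \eqref{eq:cond} shows that the
finite module $A/C$ is annihilated by a power of $C_+$, so it is
finite-dimensional.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition~\ref{prop:fg} and Lemma~\ref{lem:locus}, the algebra $A$ is
finitely generated, $X\env\hU=\Proj A$ is projective, and $\xs=X^{ss,\hU}$ is
open and $\hU$-invariant. It remains to show that $q:\xs\to\Proj A$ is a
geometric quotient and that every point of $\xs$ is stable.

Call a homogeneous $f\in A_+$ \emph{small} if $X_f\subseteq X_p$ for some
$p\in P$. By Lemma~\ref{lem:ideals}(1), each homogeneous $g\in C_+$ has a power
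of the form $\sum_pb_p\Delta_p$ with $b_p\in B$. Taking bihomogeneous
components, we may assume that each summand has the same bidegree as this power
of $g$. The summands then lie in $C_+$ and are small. So a homogeneous prime
ideal of $A$ which contains all small elements contains $C_+$, and it then
contains $A_+$ because $A_m=C_m$ for large $m$. Therefore the open sets
$\Spec A_{(f)}$ with $f$ small cover $\Proj A$, and their preimages $X_f$ cover
$\xs$.

Let $f$ be small, with $X_f\subseteq X_p$, and put $S=X_f\cap\PP(\ker p)$. This
is affine and $\CC^*$-invariant. By Lemma~\ref{lem:normal} the action map
\[
U\times S\longrightarrow X_f
\]
is an isomorphism, with inverse $[v]\mapsto(u_p(v)^{-1},[\nu_p(v)])$. Thus the
projection $X_f\to S$ is a trivial principal $U$-bundle and
$\OO(S)=\OO(X_f)^U$. The projection is $\CC^*$-equivariant by \eqref{eq:equiv}.
So the $\hU$-orbits in $X_f$ are the preimages of the $\CC^*$-orbits in $S$,
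and a point of $S$ has the same stabiliser in $\hU$ as in $\CC^*$.

Now $S\subseteq\xmin\setminus\zmin$ contains no $\CC^*$-fixed point, so
Proposition~\ref{facts}(c) applies. It follows that the $\hU$-orbits in $X_f$
are closed with finite stabilisers, so that $X_f\subseteq X^{s,\hU}$, and that
\[
q:X_f\cong U\times S\longrightarrow S\longrightarrow
\Spec\OO(S)^{\CC^*}=\Spec A_{(f)}
\]
is a geometric quotient for $\hU$. This proves (ii). Statement (i) does not
involve $\chi/c$, so it follows by choosing any $\chi/c$ between $\omega_0$ and
$\omega_0+\epsilon$. \qed

\begin{rem}\label{rem:reducible}
The theorem also holds when $X$ is reduced but reducible. Irreducibility was
used only to show that $A$ is finite over $C$. Let $A'$ and $C'$ be the images
of $A$ and $C$ under restriction to an irreducible component of $X$. If
$C'_+=0$ then $A'_+=0$ by Lemma~\ref{lem:locus}. Otherwise the inclusion
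$fK\subseteq K$ restricts to the component, and the image of $K$ is nonzero. In
both cases $A'$ is finite over $C'$, as in Proposition~\ref{prop:fg}. Since $A$
embeds in the product of the algebras $A'$, it is finite over $C$.
\end{rem}

\section{Well adapted characters}

To prove Proposition~\ref{effective} we bound the denominators of the normal
forms. This section is not needed for Theorem~\ref{main}.

\begin{lemma}
The constant $\epsilon$ defined at \eqref{eq:eps} satisfies
$\epsilon\geq\epsilon_0$.
\end{lemma}

\begin{proof}
Fix $p\in P$. The polynomial $\delta_a=\det M_a$ has degree $\dim\lieu_a$. Put
\[
E_d=\prod_{a\geq1}\delta_a^{\lfloor d/a\rfloor}.
\]
If $i_1+\dots+i_k\leq d$ then $E_{i_1}\cdots E_{i_k}$ divides $E_d$, and it
divides $E_d/\delta_d$ if in addition $i_1,\dots,i_k<d$. By \eqref{eq:exp},
Cramer's rule and induction on $d$, the solution of \eqref{eq:solve} therefore
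has $E_d\xi_d$ polynomial in $v$. Using \eqref{eq:exp} again,
$E_d\,\nu_p(v)_d$ is polynomial in $v$, so $D_{p,j}$ divides $E_{d_j}$. If
$d_j>0$ then $d_j\geq\omega_1-\omega_0$, and hence
\[
n_{p,j}\leq1+\deg E_{d_j}\leq\frac{d_j}{\omega_1-\omega_0}
+\sum_{i=1}^r\frac{d_j}{a_i}=\frac{d_j}{\epsilon_0}.\qedhere
\]
\end{proof}

This proves the first assertion of Proposition~\ref{effective}, and the
following example proves the second.

\begin{example}
For $r\geq1$ let $V_0$, $V_1$ and $U$ be the spaces of binary forms of degrees
$1$, $r$ and $r-1$. Let $\hU$ act on $V=V_0\oplus V_1$ by
\[
u(\ell,F)=(\ell,F+u\ell),\qquad t(\ell,F)=(\ell,tF),
\]
and take $(X,L)=(\PP(V),\OO(1))$. Then \eqref{star} holds, $\dim U=r$,
$\omega_0=0$, $\omega_1=1$ and $\epsilon_0=1/(r+1)$.

Let $\ell_1,\ell_2$ be the coefficients of $\ell$. The resultant
$\rho=F(-\ell_2,\ell_1)$ has bidegree $(r+1,1)$. Over $V_0\setminus\{0\}$ the
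map $(\ell,F)\mapsto(\ell,\rho)$ is a surjection of vector bundles whose fibres
are the $U$-orbits. Every regular function on $(V_0\setminus\{0\})\times\CC$ is
a polynomial, so $R^U=\CC[\ell_1,\ell_2,\rho]$. Moreover $\xs$ is the set where
$\rho\neq0$, and its quotient by $\hU$ is $\PP(V_0)=\PP^1$.

For $\chi>0$ the space $A_m$ consists of the products of $\rho^{\chi m}$ with
the forms of degree $(c-(r+1)\chi)m$ in $\ell_1,\ell_2$. So $\Proj A$ is
$\PP^1$, a point, or empty, according as $\chi/c$ is less than, equal to, or
greater than $\epsilon_0$.
\end{example}

\begin{rem}
When $r=1$ this example also satisfies the hypothesis of \cite{BDHK} recalled
in Remark~\ref{rem:hyp}, and the characters with $1/2\leq\chi/c<1$ are adapted.
So `well adapted' cannot be weakened to `adapted' in Theorem~\ref{main}(ii)
even when $\dim U=1$, contrary to the remark following Theorem 2.4 in the arXiv
version of \cite{BDHK}. The main theorem of that paper is not affected.
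\end{rem}

\end{document}
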